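\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}

\title{The affine Tverberg theorem for polytopes via Sperner's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Avvakumov and Karasev, conjectured by Tverberg and by B\'ar\'any and Kalai:

If $P$ is a convex polytope of dimension $N=(d+1)(r-1)$ and $\phi:P\to\R^d$ is affine, then $\partial P$ has $r$ pairwise disjoint faces whose images meet. The same is true for a simplicial $N$-ball and a map affine on each simplex.

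The proof consists of Sperner's parity argument and a dimension count. It also covers all polytopal $(N-1)$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem \cite{tverberg}, \emph{a simplex of dimension $(d+1)(r-1)$ mapped affinely to $\R^d$ always has $r$ pairwise disjoint faces whose images have a common point.} The map may be merely continuous when $r$ is a prime power \cite{bss,ozaydin,volovikov}, but not in general \cite{frick,mw}.

Tverberg \cite{gs} and B\'ar\'any and Kalai \cite[Conjecture~4.5]{bk} asked whether any convex polytope of the same dimension can take the place of the simplex. Hasui, Kishimoto, Takeda and Tsutaya \cite{hktt} treated simplicial spheres for prime powers $r$. A reduction to the simplex through Gr\"unbaum's refinement theorem, proposed by Sober\'on and Zerbib, does not keep the map affine; see \cite[Remark~1.3]{ak}. Avvakumov and Karasev \cite{ak} recently answered the question for all $r$.

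\begin{theorem}[Avvakumov--Karasev]
\label{theorem:main}
Fix integers $d\ge1$ and $r\ge2$, and put $N=(d+1)(r-1)$. Suppose that either
\begin{itemize}
\item $P$ is a convex polytope of dimension $N$ and $\phi:P\to\R^d$ is affine (the polytopal case), or
\item $P$ is a simplicial ball of dimension $N$ and $\phi:P\to\R^d$ is affine on each simplex (the simplicial-ball case).
\end{itemize}
Then $\partial P$ has $r$ pairwise disjoint faces whose images under $\phi$ have a common point.
\end{theorem}

The proof in \cite{ak} starts from Sarkaria's tensor construction \cite{sarkaria}. It goes on to use the homology of deleted joins, the Leray spectral sequence, Alexander duality and shellability. The proof below uses none of these tools, needs no general position, and does not assume Tverberg's theorem. At no extra cost, the argument for simplicial balls gives the following more general statement.

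\begin{theorem}[Polytopal spheres]
\label{theorem:sphere}
With $d$, $r$, $N$ as above, let $K$ be a polytopal complex homeomorphic to $S^{N-1}$, and let $\phi:K\to\R^d$ be affine on each face. Then $K$ has $r$ pairwise disjoint faces whose images under $\phi$ have a common point.
\end{theorem}

Both cases of Theorem~\ref{theorem:main} follow by taking $K=\partial P$. We nevertheless prove the polytopal case first, since it needs only the first half of the argument.

The idea is as follows. The $r$-tuples of points of a polytope $P$ with equal images form a convex polytope $Z$. The averaging map identifies a suitable union of faces of $Z$ with $P$. Each face of $Z$ is supported on $r$ faces of $P$. If the theorem fails, two of these share a vertex, and we use that vertex as a Sperner label. We obtain an $N$-dimensional face of $Z$ with $N+1$ affinely independent shared vertices. Counting equations shows that such a face has dimension at least $N+1$, a contradiction. For a sphere we run the same argument inside one facet, where the count is tight, and then take one step into a neighboring facet.

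\begin{remark}
The closest predecessor of this argument is the proof of the colorful Carath\'eodory theorem by Meunier, Mulzer, Sarrabezolles and Stein \cite{mmss}. They apply Sperner's lemma to a subdivision of a simplex arising from a parametric linear program, and label each face by the color most frequent in its support. The idea of labeling by a repetition and then counting comes from there. Polyanskii \cite{polyanskii} derives the same theorem from a triangulation and the KKM lemma. Sperner's lemma \cite{sperner} for polytopes is well known, see \cite{dps}; we prove the version we need.

Subdivisions obtained by optimizing over the fibers of a projection are standard \cite{bs}. A family of them is used in \cite{ak}, where the simplicial-ball case also begins by fixing one facet. Our last parity step is modeled on the octahedron argument of \cite{abbfm,hpt}. Finally, for $r\ge3$ the simplicial-ball case can also be deduced by applying Blagojevi\'c's constrained Tverberg theorem \cite[Corollary~1.7]{blagojevic} to the vertices of two adjacent facets. That theorem has a homological proof, and we do not use it.
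\end{remark}

\subsection*{AI use statement}
This note, including its proofs, was written by an AI model. It has not been formally verified.

\section{Preparations}
\label{section:preparations}

A \emph{polytopal complex} is a finite family of convex polytopes in a Euclidean space which is closed under taking faces, and in which any two members intersect in a face of both (possibly empty). We identify a complex with the union of its faces. For a polytope $F$ we write $\rk F=\dim F+1$; this is the largest number of affinely independent points in $F$.

Throughout, $K$ is a polytopal complex and $\phi:K\to\R^d$ is affine on each face. We argue by contradiction, so we make the standing assumption that
\begin{equation}
\label{eq:assumption}
\text{no $r$ pairwise disjoint faces of $K$ have images with a common point.}
\end{equation}

For faces $E_1,\dots,E_r$ of $K$ put
\[
Z(E_1,\dots,E_r)=\{(x_1,\dots,x_r)\in E_1\times\dots\times E_r:\ \phi(x_1)=\dots=\phi(x_r)\}.
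\]
This set is cut out of a product of polytopes by $d(r-1)$ affine equations. It is therefore a convex polytope, and its faces are obtained by replacing the $E_i$ with their faces. A nonempty polytope of this form will be called a \emph{cell}.

For a cell $G$, let $F_i(G)$ be the smallest face of $K$ containing the projection of $G$ to the $i$th factor. Then
\[
G=Z(F_1(G),\dots,F_r(G)),
\]
and the relative interior of $G$ lies in the relative interior of $F_1(G)\times\dots\times F_r(G)$.

\begin{lemma}[Upper bound]
\label{lemma:upper}
Every cell $G$ satisfies
\[
\sum_{i=1}^r\rk F_i(G)\le\dim G+N+1.
\]
\end{lemma}

\begin{proof}
The $d(r-1)$ equations have a solution in the relative interior of the product of the $F_i(G)$. Hence $\dim G\ge\sum_i\dim F_i(G)-d(r-1)$. It remains to note that $d(r-1)+r=N+1$.
\end{proof}

Say that a vertex of $K$ is \emph{shared} in a cell $G$ if it belongs to $F_i(G)$ for at least two indices $i$. Faces of $K$ that intersect have a common vertex, so by \eqref{eq:assumption} \emph{every cell has a shared vertex}. A vertex shared in a face of $G$ is also shared in $G$.

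Now fix a face $L$ of $K$, of dimension $n\ge0$, and a flag of its faces
\[
\varnothing=L_{-1}\subset L_0\subset L_1\subset\dots\subset L_n=L,\qquad \dim L_k=k.
\]
From here on we consider only cells $G$ for which at least $r-1$ of the faces $F_i(G)$ lie in $L$. All shared vertices of such a cell belong to $L$. Define the \emph{color} of $G$ to be the smallest $k\in\{0,\dots,n\}$ such that $L_k$ contains a vertex shared in $G$.

We triangulate every cell by its barycentric subdivision, and give the barycenter of each face the color of that face. A $k$-dimensional simplex is \emph{rainbow} if its vertices have the colors $0,1,\dots,k$.

\begin{lemma}[Lower bound]
\label{lemma:lower}
If a cell $G$ contains a rainbow $k$-simplex, then $L_k$ contains $k+1$ affinely independent vertices shared in $G$. Consequently,
\[
\sum_{i=1}^r\rk\bigl(F_i(G)\cap L\bigr)\ge 2(k+1).
\]
\end{lemma}

\begin{proof}
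For each $j=0,\dots,k$ some face of $G$ has color $j$. This gives a vertex $v_j\in L_j\setminus L_{j-1}$ shared in $G$. Since $L\cap\aff L_{j-1}=L_{j-1}$, the vertices $v_0,\dots,v_k$ are affinely independent. Thus $F_i(G)\cap L$ contains at most $\rk(F_i(G)\cap L)$ of them, while each of them lies in at least two of these faces.
\end{proof}

\section{Proof of Theorems~\ref{theorem:main} and~\ref{theorem:sphere} modulo a lemma}

We need the counting step from the usual proof of Sperner's lemma.

\begin{lemma}[Sperner's parity count]
\label{lemma:parity}
Let $Q$ be a triangulated convex polytope of dimension $k\ge1$, and let the vertices of the triangulation be colored with colors from $\{0,\dots,k\}$. Then the number of rainbow $k$-simplices in $Q$ and the number of rainbow $(k-1)$-simplices in $\partial Q$ have the same parity.
\end{lemma}

\begin{proof}
Count the pairs consisting of a $k$-simplex and a rainbow facet of it. A rainbow $k$-simplex occurs in one pair, and any other $k$-simplex in zero or two. A rainbow $(k-1)$-simplex occurs in one pair if it lies in $\partial Q$, and in two otherwise.
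\end{proof}

The next lemma is proved in Section~\ref{section:subdivision}. Recall that $n=\dim L$.

\begin{lemma}[Odd cell]
\label{lemma:odd}
There is an $n$-dimensional cell $G\subset L^r$ which contains an odd number of rainbow $n$-simplices.
\end{lemma}

\begin{proof}[Proof of the polytopal case of Theorem~\ref{theorem:main}]
Let $K$ consist of all faces of $P$, assume \eqref{eq:assumption}, and take $L=P$, so that $n=N$. For the cell $G$ of Lemma~\ref{lemma:odd}, Lemmas~\ref{lemma:lower} and~\ref{lemma:upper} give
\[
2N+2\le\sum_{i=1}^r\rk F_i(G)\le 2N+1,
\]
a contradiction. So $P$ has $r$ pairwise disjoint faces whose images meet. These faces are nonempty and $r\ge2$, so none of them is $P$, and they all lie in $\partial P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sphere} and of the simplicial-ball case of Theorem~\ref{theorem:main}]
It suffices to prove Theorem~\ref{theorem:sphere}, since the boundary of a simplicial $N$-ball is a simplicial complex homeomorphic to $S^{N-1}$. Assume \eqref{eq:assumption}.

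Suppose first that $r=2$, so that $K\cong S^d$. There is no continuous injection $S^d\to\R^d$ (by the Borsuk--Ulam theorem, for instance), so some cell is not contained in the diagonal of $K\times K$. This cell has a vertex $G=\{(x,y)\}$ with $x\ne y$, which is itself a cell. But if $v$ is shared in $G$, then $(v,v)\in Z(F_1(G),F_2(G))=G$, a contradiction.

Now let $r\ge3$. Take for $L$ any $(N-1)$-dimensional face of $K$. Let $G$ be the cell of Lemma~\ref{lemma:odd}, and write $F_i=F_i(G)\subset L$. This time the bounds of Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} coincide:
\begin{equation}
\label{eq:tight}
\sum_{i=1}^r\rk F_i=2N.
\end{equation}
As $\rk L=N$ and $r\ge3$, the $F_i$ are not all equal to $L$. Say $F_1\ne L$, and choose a facet $R$ of $L$ containing $F_1$. Because $K$ is a closed manifold, $R$ lies in a second $(N-1)$-dimensional face $L'$, and $L\cap L'=R$.

Choose a face $F_1^+$ of $L'$ which has $F_1$ as a facet and is not contained in $R$. If $L'$ is a simplex, simply add to $F_1$ the vertex opposite to $R$. In general, the faces of $L'$ containing $F_1$ form the face lattice of a polytope \cite[Theorem~2.7]{ziegler}, and we take a vertex of that polytope outside the proper face corresponding to $R$. Note that $F_1^+\cap L=F_1$. Put
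\[
G^+=Z(F_1^+,F_2,\dots,F_r).
\]

\emph{The cell $G^+$ has dimension $N$, and $G$ is one of its facets.} Indeed, $\Pi=F_1\times\dots\times F_r$ is a facet of $\Pi^+=F_1^+\times F_2\times\dots\times F_r$, and by \eqref{eq:tight}
\[
\dim\Pi^+=2N-r+1=N+d(r-1).
\]
So the equations defining $G^+$ cut out of $\aff\Pi^+$ an affine subspace $A$ of dimension at least $N$. Its intersection with the hyperplane $\aff\Pi$ is $\aff G$, of dimension $N-1$. Hence $\dim A=N$. Near a relative interior point of $G$, the polytope $\Pi^+$ coincides with a half-space of $\aff\Pi^+$ bounded by $\aff\Pi$. Thus near this point $G^+=A\cap\Pi^+$ coincides with a half-space of $A$ bounded by $\aff G$, as required.

Since $F_2,\dots,F_r\subset L$, every nonempty face of $G^+$ has a color, and this color is at most $N-1$. So $G^+$ has no rainbow $N$-simplex. By Lemma~\ref{lemma:parity}, the number of rainbow $(N-1)$-simplices in $\partial G^+$ is even. The facet $G$ contains an odd number of them, so some other facet $H$ of $G^+$ contains one. Each $F_i(H)\cap L$ is a face of $F_i$, and therefore Lemma~\ref{lemma:lower} and \eqref{eq:tight} give
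\[
2N\le\sum_{i=1}^r\rk\bigl(F_i(H)\cap L\bigr)\le\sum_{i=1}^r\rk F_i=2N.
\]
It follows that $F_i(H)\cap L=F_i$ for all $i$, whence $G\subset H$. This is impossible for two distinct facets of $G^+$.
\end{proof}

\begin{remark}
For $r\ge3$ we applied \eqref{eq:assumption} only to tuples with at least $r-1$ members in $L$. So in this range, all but one of the faces in Theorem~\ref{theorem:sphere} can be found inside any prescribed $(N-1)$-dimensional face of $K$.
\end{remark}

\section{The subdivision of $L$ and the proof of Lemma~\ref{lemma:odd}}
\label{section:subdivision}

Put $Z=Z(L,\dots,L)$ and consider the averaging map
\[
\pi:Z\to L,\qquad \pi(x_1,\dots,x_r)=\frac{x_1+\dots+x_r}{r}.
\]
Each fiber $\pi^{-1}(x)$ is compact and contains $(x,\dots,x)$. Order the points of $Z$ lexicographically by their coordinates, and let $\Gamma\subset Z$ consist of the smallest point of each fiber. Then $\pi$ maps $\Gamma$ bijectively onto $L$.

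\begin{claim}
\label{claim:faces}
The set $\Gamma$ is a union of faces of $Z$.
\end{claim}

\begin{proof}
Let $z\in\Gamma$ lie in the relative interior of a face $G$ of $Z$, and let $z'\in G$. We can write $z=tz'+(1-t)z''$ with $z''\in G$ and $0<t<1$. If the fiber through $z'$ had a point $w$ smaller than $z'$, then $tw+(1-t)z''$ would be a point smaller than $z$ in the fiber through $z$. Hence $z'\in\Gamma$, and so $G\subset\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:odd}]
By Claim~\ref{claim:faces}, $\Gamma$ is a union of cells, and their barycentric subdivisions triangulate it. The affine map $\pi$ is a bijection from $\Gamma$ to $L$, so it carries this triangulation to a triangulation $\mathcal T$ of $L$. We carry the colors along. Like any triangulation of $L$, $\mathcal T$ restricts to a triangulation of every face of $L$.

For a simplex $\sigma$ of $\mathcal T$, let $G_\sigma$ be the smallest cell in $\Gamma$ with $\sigma\subset\pi(G_\sigma)$. The barycenter of $G_\sigma$ is mapped to a vertex of $\sigma$. An average of points of $L$ lies in a face $E$ of $L$ only if all these points do. Hence, if $\sigma\subset E$, then this barycenter lies in the face $Z(E,\dots,E)$ of $Z$, and so does all of $G_\sigma$. In particular,
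\begin{equation}
\label{eq:sperner}
\text{if $\sigma$ lies in a face $E$ of $L$, then every vertex shared in $G_\sigma$ lies in $E$.}
\end{equation}

We show by induction on $k$ that $L_k$ contains an odd number of rainbow $k$-simplices of $\mathcal T$. By \eqref{eq:sperner}, the vertices of $\mathcal T$ in $L_k$ have colors at most $k$. This settles the case $k=0$.

Let $k\ge1$, and let $\sigma$ be a rainbow $(k-1)$-simplex lying in a facet $E$ of $L_k$. By Lemma~\ref{lemma:lower}, $L_{k-1}$ contains $k$ affinely independent vertices shared in $G_\sigma$. By \eqref{eq:sperner} they also lie in $E$, which forces $E=L_{k-1}$. So the rainbow $(k-1)$-simplices in $\partial L_k$ are exactly those in $L_{k-1}$. Their number is odd by induction, and Lemma~\ref{lemma:parity} completes the step.

For $k=n$ we get that $\mathcal T$ has an odd number of rainbow $n$-simplices. Since $\pi$ is injective on $\Gamma$, the cells in $\Gamma$ have dimension at most $n$, and each $n$-simplex of $\mathcal T$ comes from exactly one $n$-dimensional cell. One of these cells therefore contains an odd number of rainbow $n$-simplices.
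\end{proof}

\begin{thebibliography}{99}

\bibitem{abbfm}
J.~L. Arocha, I.~B\'ar\'any, J.~Bracho, R.~Fabila, and L.~Montejano.
Very colorful theorems.
\emph{Discrete Comput. Geom.}, 42:142--154, 2009.

\bibitem{ak}
S.~Avvakumov and R.~Karasev.
The affine Tverberg theorem revisited.
arXiv:2609.12483, 2026.

\bibitem{bk}
I.~B\'ar\'any and G.~Kalai.
Helly-type problems.
\emph{Bull. Amer. Math. Soc.}, 59:471--502, 2022.

\bibitem{bss}
I.~B\'ar\'any, S.~B. Shlosman, and A.~Sz\H{u}cs.
On a topological generalization of a theorem of Tverberg.
\emph{J. London Math. Soc. (2)}, 23:158--164, 1981.

\bibitem{bs}
L.~J. Billera and B.~Sturmfels.
Fiber polytopes.
\emph{Ann. of Math. (2)}, 135:527--549, 1992.

\bibitem{blagojevic}
P.~V.~M. Blagojevi\'c.
Colourful Carath\'eodory's theorem plus a constraint.
arXiv:2509.01000, 2025.

\bibitem{dps}
J.~A. De~Loera, E.~Peterson, and F.~E. Su.
A polytopal generalization of Sperner's lemma.
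\emph{J. Combin. Theory Ser. A}, 100:1--26, 2002.

\bibitem{frick}
F.~Frick.
Counterexamples to the topological Tverberg conjecture.
arXiv:1502.00947, 2015.

\bibitem{gs}
P.~M. Gruber and R.~Schneider.
Problems in geometric convexity.
In \emph{Contributions to Geometry}, pages 255--278. Birkh\"auser, 1979.

\bibitem{hktt}
S.~Hasui, D.~Kishimoto, M.~Takeda, and M.~Tsutaya.
Tverberg's theorem for cell complexes.
\emph{Bull. Lond. Math. Soc.}, 55, 2023. arXiv:2101.10596.

\bibitem{hpt}
A.~F. Holmsen, J.~Pach, and H.~Tverberg.
Points surrounding the origin.
\emph{Combinatorica}, 28:633--644, 2008.

\bibitem{mw}
I.~Mabillard and U.~Wagner.
Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems.
arXiv:1508.02349, 2015.

\bibitem{mmss}
F.~Meunier, W.~Mulzer, P.~Sarrabezolles, and Y.~Stein.
The rainbow at the end of the line: a PPAD formulation of the colorful Carath\'eodory theorem with applications.
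In \emph{Proc. 28th ACM--SIAM Symposium on Discrete Algorithms}, 2017. arXiv:1608.01921.

\bibitem{ozaydin}
M.~\"Ozaydin.
Equivariant maps for the symmetric group.
Preprint, University of Wisconsin--Madison, 1987.

\bibitem{polyanskii}
A.~Polyanskii.
KKM meets colorful Carath\'eodory.
arXiv:2610.22829, 2026.

\bibitem{sarkaria}
K.~S. Sarkaria.
Tverberg's theorem via number fields.
\emph{Israel J. Math.}, 79:317--320, 1992.

\bibitem{sperner}
E.~Sperner.
Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes.
\emph{Abh. Math. Sem. Univ. Hamburg}, 6:265--272, 1928.

\bibitem{tverberg}
H.~Tverberg.
A generalization of Radon's theorem.
\emph{J. London Math. Soc.}, 41:123--128, 1966.

\bibitem{volovikov}
A.~Yu. Volovikov.
On a topological generalization of the Tverberg theorem.
\emph{Math. Notes}, 59:324--326, 1996.

\bibitem{ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
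Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}

\end{document}
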